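\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hcX}{\widehat{\mathcal{X}}}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}

\title[Truncated de Rham complexes of isolated lci singularities]{Truncated de Rham complexes and the Friedman--Laza criterion for isolated lci singularities}
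\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Laza characterized the $k$-Du Bois and the $k$-rational isolated local complete intersection singularities by the vanishing of certain Hodge numbers $s_p$ of the Milnor fiber. We give a short and purely local proof of their theorem. For such a singularity, of dimension $n$, we compare the K\"ahler de Rham complex with the Du Bois complex after truncating both at level $k$. The cone of the comparison map turns out to have a single cohomology group, in degree $n-1$, of dimension $s_0+\cdots+s_k$. The criterion for $k$-Du Bois singularities is immediate from this, and the one for $k$-rational singularities follows by passing to the link.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

A singularity is Du Bois, or rational, when its structure sheaf can be recovered in a suitable way from a resolution. Asking the same of the K\"ahler differentials of degree at most $k$ leads to $k$-Du Bois singularities (\cite{MOPW}, \cite{JKSY}) and to $k$-rational singularities (see \cite{FL-DB}). For an isolated local complete intersection (lci) singularity, Friedman and Laza \cite{FL} showed that both properties can be read off from the Hodge filtration on the cohomology of the Milnor fiber. Here we derive their theorem from one formula, whose proof uses only results available by 1985.

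We first recall the two properties. Let $X$ be a reduced complex space of pure dimension $n$. Let $\Omega^\bullet_X$ be its complex of K\"ahler differentials and $(\uO^\bullet_X,F)$ its Du Bois complex, with graded pieces $\uO^p_X=\Gr^p_F\uO_X^\bullet[p]$. Put $\bD_X=R\mathcal{H}om(-,\omega_X^\bullet)[-n]$. There are natural morphisms
$$\Omega^p_X\xrightarrow{\ \phi^p\ }\uO^p_X\xrightarrow{\ \psi^p\ }\bD_X(\uO^{n-p}_X),$$
which are the usual identifications on the smooth locus \cite[\S3]{FL-DB}.

\begin{definition}
The space $X$ is \textsl{$k$-Du Bois} if $\phi^p$ is a quasi-isomorphism for $0\le p\le k$. It is \textsl{$k$-rational} if $\psi^p\circ\phi^p$ is a quasi-isomorphism for $0\le p\le k$.
\end{definition}

Now let $(X,x)$ be an isolated lci singularity of dimension $n\ge 2$, with Milnor fiber $M$. Set $s_p=\dim\Gr^p_FH^n(M)$; this is zero unless $0\le p\le n$. The theorem to be proved is \cite[Theorem 1.12]{FL}:

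\begin{theorem}[Friedman--Laza]\label{main}
For every $k\ge 0$:
\begin{enumerate}
\item[\rm(i)] $X$ is $k$-Du Bois if and only if $s_0+s_1+\cdots+s_k=0$.
\item[\rm(ii)] $X$ is $k$-rational if and only if $s_n+s_{n-1}+\cdots+s_{n-k}=0$.
\end{enumerate}
\end{theorem}

In \cite{FL} the two directions of (i) are proved by different methods. For the direct implication, a smoothing of $X$ is embedded in a projective family by theorems of Scherk and Steenbrink, and the theorem of \cite{FL-DB} on Hodge numbers in families with $k$-Du Bois fibers is applied. The converse is an induction on $k$. It rests on a recursion among several sets of numerical invariants, which comes from the variation sequence and the Hodge theory of the total space of the smoothing.

Related criteria have been obtained with mixed Hodge modules and the $V$-filtration. Both properties are governed by the minimal exponent: see \cite{MOPW}, \cite{JKSY}, \cite{MP} and Saito's appendix to \cite{FL-DB} for hypersurfaces, and \cite{CDM} for local complete intersections. In codimension $r$, Dirks \cite{Dirks} and Dirks--Maxim--Olano \cite[Corollary 1.3]{DMO} deduce a criterion in terms of the spectrum, provided that the log canonical threshold exceeds $r-1$.

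Our approach is to compute the sum in (i) for every $X$, whether or not it vanishes. Write $K^{\le k}$ for the quotient of a complex $K^\bullet$ by its subcomplex $K^{>k}$ of terms of degree greater than $k$.

\begin{theorem}\label{formula}
For $0\le k\le n$, the cohomology of the cone of
$$\Omega_X^{\le k}\longrightarrow \uO^\bullet_X/F^{k+1}$$
is supported at $x$, is concentrated in degree $n-1$, and has dimension $s_0+\cdots+s_k$.
\end{theorem}

The extreme cases are classical. For $k=0$ one gets Steenbrink's formula $s_0=\dim\mathcal{H}^{n-1}(\uO^0_X)_x$ \cite[p.~1372]{St97}. For $k=n$ one gets Greuel's formula $\mu=\dim\Omega^n_{X,x}/d\Omega^{n-1}_{X,x}$ for the Milnor number \cite{Greuel}. We have not seen the general statement elsewhere. It gives both directions of Theorem~\ref{main}(i) at once.

The proof has two steps. The Euler characteristic of the cone is found from the fact that the kernel and the cokernel of an endomorphism of a finite dimensional vector space have the same dimension. The endomorphism is multiplication by the parameter of a smoothing. Standard vanishing theorems on $X$ then leave room for only one cohomology group. In particular, our proof of Theorem~\ref{main} needs no projective family, no theorem on families of $k$-Du Bois varieties, no variation sequence, no vanishing or purity theorem for the total space, and no Hodge modules.

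Both steps have antecedents. Multiplication by the parameter on higher direct images goes back at least to Elkik \cite{Elkik}. An Euler characteristic computation on a semistable model, with absolute forms where we use relative ones, is the basis of \cite[Theorem 4.5]{FL}; see Remark~\ref{compare}. Our computation is also a local counterpart of the formulas for Hirzebruch--Milnor classes in \cite{CMSS} and \cite{MSS}. The vanishing in low degrees is essentially \cite[Theorem 5]{St97}, which we reprove. The vanishing in high degrees uses an acyclicity observed by Namikawa and Steenbrink \cite[p.~407]{NS}, as do \cite[p.~1369]{St97} and \cite[Lemma 2.5]{FL}. Truncated logarithmic complexes appear in \cite[\S3]{FL}, where they serve to show that $k$-rational implies $k$-Du Bois.

Section~\ref{section2} states the classical results that we use. Theorem~\ref{formula} is proved in Section~\ref{section3} and Theorem~\ref{main} in Section~\ref{section4}. For completeness, we end by deducing the companion results \cite[1.11, 1.14, 1.15]{FL}, among them the fact that $k$-Du Bois implies $(k-1)$-rational.

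\subsection*{Notations and Conventions}
All spaces are small representatives of complex analytic germs. Throughout, $(X,x)$ is an isolated lci singularity of dimension $n\ge2$, possibly a smooth point, and $L$ is its link. Fix a smoothing $t\colon\cX\to\Delta$, that is, a flat map to a disk which is smooth away from $x$ and has $t^{-1}(0)=X$. As in the definition of the mixed Hodge structure on $H^n(M)$ \cite[\S2]{St83}, we make a finite base change and choose a semistable model $\nu\colon\hcX\to\cX$. Thus $\nu$ is a resolution which is an isomorphism over $\cX-\{x\}$, and the divisor of $t$ on $\hcX$ is a reduced simple normal crossing divisor $D=\hX+\cE$, where $\cE=\nu^{-1}(x)$. The restriction $\pi\colon\hX\to X$ of $\nu$ is a log resolution with exceptional divisor $E=\hX\cap\cE$. We use the following locally free sheaves:
$$I^p=\Omega^p_{\hX}(\log E)(-E),\qquad J^p=\Omega^p_{\hX}(\log E),\qquad \Lambda^p=\Omega^p_{\hcX/\Delta}(\log D).$$
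A vertical bar denotes restriction of coherent sheaves, and $\tH$ denotes reduced cohomology. Derived direct images are computed with Godement resolutions, so that all cones below are actual complexes and depend functorially on the maps defining them.

\section{Some classical results}\label{section2}

\subsection{Forms on the resolution}\label{forms}
Let $\Omega^\bullet_{\{x\}}$ be $\Cee$, placed at $x$ in degree $0$, and let $\tO^\bullet_X$ be the kernel of $\Omega^\bullet_X\to\Omega^\bullet_{\{x\}}$. Thus $\tO^0_X$ is the ideal of $x$, and $\tO^p_X=\Omega^p_X$ for $p>0$. Pullback of forms defines complexes
$$B_p=\Cone(\tO^p_X\to R\pi_*I^p),\qquad B_{\le k}=\Cone(\tO^{\le k}_X\to R\pi_*I^{\le k}),\qquad C_p=\Cone(\Omega^p_X\to R\pi_*J^p).$$
With $B_{\le -1}=0$, there are exact sequences
\begin{equation}\label{devissage}
0\to B_k[-k]\to B_{\le k}\to B_{\le k-1}\to 0 .
\end{equation}
The cohomology sheaves of $B_p$ and $C_p$ are coherent and supported at $x$. We regard them as finite dimensional vector spaces $H^q(B_p)$ and $H^q(C_p)$. By \eqref{devissage}, we may do the same for $B_{\le k}$.

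The Du Bois complex fits into a distinguished triangle of filtered complexes
$$R\pi_*I^\bullet\to\uO^\bullet_X\to\Omega^\bullet_{\{x\}}\xrightarrow{+1},$$
compatible with pullback of forms \cite[Example 7.25]{PS}. Hence $B_p$ is the cone of $\phi^p$, and $B_{\le k}$ is the cone in Theorem~\ref{formula}. For $p<n$, Grothendieck duality gives $\bD_X(\uO_X^{n-p})=\bD_X(R\pi_*I^{n-p})=R\pi_*J^p$. A morphism from $\Omega^p_X$ to this complex is a map to the torsion free sheaf $\pi_*J^p$, so it is determined on $X-\{x\}$. Therefore $\psi^p\circ\phi^p$ is pullback of forms. In summary:
\begin{itemize}
\item $X$ is $k$-Du Bois if and only if $B_0,\dots,B_k$ are acyclic;
\item for $k<n$, $X$ is $k$-rational if and only if $C_0,\dots,C_k$ are acyclic.
\end{itemize}

We need the vanishing theorem of Guill\'en, Navarro Aznar, Pascual-Gainza, Puerta and Steenbrink (\cite{St85}, \cite[p.~181]{PS}), in its two dual forms.

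\begin{theorem}\label{vanishing}
$R^q\pi_*I^p=0$ for $p+q>n$, and $H^q_E(\hX;J^p)=0$ for $p+q<n$. \qed
\end{theorem}

\subsection{The Milnor fiber and the link}
Part (i) of the next theorem is due to Hamm \cite{Hamm}. Parts (ii) and (iii) belong to the construction of the mixed Hodge structures in \cite[\S\S1--2]{St83}; for the link, see also \cite[Chapter 6]{PS}. Part (iv) is the semipurity of the link \cite[Theorem 1.11]{St83}, which holds for any isolated singularity of dimension $n$. Theorem~\ref{formula} uses only (i) and (ii).

\begin{theorem}\label{hodge}
\begin{enumerate}
\item[\rm(i)] $\tH^i(M)=0$ for $i\ne n$, and $\tH^i(L)=0$ for $i\ne n-1,\,n,\,2n-1$.
\item[\rm(ii)] $\Gr^p_FH^{p+q}(M)\cong H^q(\cE;\Lambda^p|\cE)$ and $\Gr^p_FH^{p+q}(L)\cong H^q(E;J^p|E)$.
\item[\rm(iii)] Poincar\'e duality gives $H^n_c(M)\cong H^n(M)^\vee(-n)$ and $H^{2n-1}(L)\cong\Q(-n)$. In particular, $\dim\Gr^p_FH^n_c(M)=s_{n-p}$. The sequence of the pair $(M,L)$ is an exact sequence of mixed Hodge structures
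\begin{equation}\label{pair}
0\to H^{n-1}(L)\to H^n_c(M)\to H^n(M)\to H^n(L)\to0 .
\end{equation}
\item[\rm(iv)] All weights of $H^n(L)$ are greater than $n$. \qed
\end{enumerate}
\end{theorem}

Let $h^{p,q}=\dim\Gr^p_F\Gr^W_{p+q}H^n(M)$, so that $h^{p,q}=h^{q,p}$ and $s_p=\sum_qh^{p,q}$. By (iii) and (iv), the map $H^n_c(M)\to H^n(M)$ is surjective in weights at most $n$. Thus
\begin{equation}\label{weights}
h^{p,q}\le h^{n-p,n-q}\qquad\text{for } p+q\le n .
\end{equation}

\subsection{K\"ahler differentials}
The following depth estimate is due to Greuel \cite[Lemma 1.8]{Greuel}. We include a proof of the form that we need.

\begin{lemma}\label{depth}
For $0\le p\le n$, the sequence $0\to\Omega^p_{\cX/\Delta}\xrightarrow{\,t\,}\Omega^p_{\cX/\Delta}\to\Omega^p_X\to0$ is exact, and $H^i_x(X;\Omega^p_X)=0$ for $i<n-p$.
\end{lemma}

\begin{proof}
By flatness, $\cX$ is cut out by $r$ equations in $\Cee^{n+r}\times\Delta$ for some $r$, and $\cO_{\cX,x}$ has depth $n+1$. The sheaf $\Omega^1_{\cX/\Delta}$ is the cokernel of the Jacobian map $N=\cO_{\cX}^r\to V=\cO_{\cX}^{n+r}$, which is the inclusion of a subbundle away from $x$. So the Koszul complex
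$$0\to\Sym^pN\to\Sym^{p-1}N\otimes V\to\cdots\to N\otimes{\textstyle\bigwedge^{p-1}}V\to{\textstyle\bigwedge^p}V$$
has cokernel $\Omega^p_{\cX/\Delta}$, and its higher homology has finite length. A complex of finite free modules with the latter property is a resolution as soon as its length is at most the depth of the ring (the acyclicity lemma, \cite[I.1.8]{PSz}). Hence $\Omega^p_{\cX/\Delta}$ has depth at least $n+1-p\ge1$ at $x$. The kernel of $t$ is supported at $x$, so it is zero. The quotient $\Omega^p_X$ then has depth at least $n-p$.
\end{proof}

\section{The Hodge numbers of the Milnor fiber}\label{section3}

In this section $0\le p\le n$. We compare $B_p$ with $C_p$ and with the complex
$$A_p=\Cone\bigl(\Omega^p_X\to R\nu_*(\Lambda^p|D)\bigr),$$
where the map is pullback of relative forms, taken modulo $t$.

\begin{lemma}\label{sequences}
There are long exact sequences
\begin{gather}
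\cdots\to H^q(B_p)\to H^q(A_p)\to\Gr^p_F\tH^{p+q}(M)\to H^{q+1}(B_p)\to\cdots,\label{seqM}\\
\cdots\to H^q(B_p)\to H^q(C_p)\to\Gr^p_F\tH^{p+q}(L)\to H^{q+1}(B_p)\to\cdots.\label{seqL}
\end{gather}
\end{lemma}

\begin{proof}
Near a point of $\hX$, choose coordinates with $t=z_0z_1\cdots z_a$ and $\hX=\{z_0=0\}$. Then $\Lambda^1$ has the basis $dz_1/z_1,\dots,dz_a/z_a,dz_{a+1},\dots,dz_n$, so that $\Lambda^p|\hX=J^p$. Tensoring $0\to\cO_{\hX}(-E)\to\cO_D\to\cO_{\cE}\to0$ with $\Lambda^p$ gives the first of the exact sequences
$$0\to I^p\to\Lambda^p|D\to\Lambda^p|\cE\to0,\qquad\qquad 0\to I^p\to J^p\to J^p|E\to0 ,$$
and the second is clear. Pullback maps $0\to\tO^p_X\to\Omega^p_X\to\Omega^p_{\{x\}}\to0$ to each of them. Indeed, the ideal $\tO^\bullet_X$ is generated by the $g$ and $dg$, for functions $g$ on $\cX$ vanishing at $x$. For such $g$, the function $\nu^*g$ is a section of $\cO_{\hcX}(-\cE)$, and hence $d\nu^*g$ is a section of $\Lambda^1(-\cE)$.

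Now take cones. By Theorem~\ref{hodge}(ii), the cones of $\Omega^p_{\{x\}}\to R\nu_*(\Lambda^p|\cE)$ and $\Omega^p_{\{x\}}\to R\pi_*(J^p|E)$ have $q$-th cohomology $\Gr^p_F\tH^{p+q}(M)$ and $\Gr^p_F\tH^{p+q}(L)$ respectively. Reduced cohomology appears because $\Omega^0_{\{x\}}=\Cee$ cancels the constants.
\end{proof}

Write $\chi(K)=\sum_q(-1)^q\dim H^q(K)$. The next computation is the main point.

\begin{proposition}\label{euler}
$\chi(B_p)=(-1)^{n-p-1}s_p$.
\end{proposition}

\begin{proof}
Let $\mathcal{A}_p=\Cone(\Omega^p_{\cX/\Delta}\to R\nu_*\Lambda^p)$. Over $\cX-\{x\}$, the map $\nu$ is an isomorphism and $t$ is smooth, so $\Lambda^p=\Omega^p_{\cX/\Delta}$ there. Thus the cohomology of $\mathcal{A}_p$ is coherent and supported at $x$, hence finite dimensional. Lemma~\ref{depth} and the sequence $0\to\Lambda^p\xrightarrow{t}\Lambda^p\to\Lambda^p|D\to0$ give an exact sequence
$$0\to\mathcal{A}_p\xrightarrow{\ t\ }\mathcal{A}_p\to A_p\to0 .$$
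Therefore $\chi(A_p)=0$. On the other hand, $\chi(A_p)=\chi(B_p)+(-1)^{n-p}s_p$, by \eqref{seqM} and Theorem~\ref{hodge}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
By \eqref{devissage} and Proposition~\ref{euler},
$$\chi(B_{\le k})=\sum_{p=0}^k(-1)^p\chi(B_p)=(-1)^{n-1}(s_0+\cdots+s_k).$$
It remains to show that $H^i(B_{\le k})=0$ for $i\ne n-1$.

\smallskip
\noindent\emph{The case $i<n-1$.} By \eqref{devissage}, it suffices to show that $H^q(B_p)=0$ for $p+q<n-1$. Since the cohomology of $C_p$ is supported at $x$, taking local cohomology gives an exact sequence
$$H^q_E(\hX;J^p)\to H^q(C_p)\to H^{q+1}_x(X;\Omega^p_X).$$
The outer terms vanish by Theorem~\ref{vanishing} and Lemma~\ref{depth}, so $H^q(C_p)=0$. Also $\tH^{p+q-1}(L)=0$. Hence $H^q(B_p)=0$ by \eqref{seqL}.

\smallskip
\noindent\emph{The case $i\ge n$.} The complex $I^\bullet$ is a resolution of the extension by zero of the constant sheaf $\Cee$ on $\hX-E$. As $\pi$ is proper and $E=\pi^{-1}(x)$, the stalk $(R\pi_*I^\bullet)_x$ is acyclic. Consequently
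$$(R^i\pi_*I^{\le k})_x\cong(R^{i+1}\pi_*I^{>k})_x .$$
The right side is zero, because $R^q\pi_*I^p=0$ whenever $p+q=i+1>n$. So $H^i(B_{\le k})$ injects into $H^{i+1}(\tO^{\le k}_{X,x})$, which vanishes because $i+1>k$.
\end{proof}

\begin{remark}\label{compare}
Set $b^{p,q}=\dim H^q(B_p)$. For $q>0$ these are the Du Bois invariants of \cite{St97}. By the proof above and Theorem~\ref{vanishing}, they vanish unless $p+q$ is $n-1$ or $n$. Proposition~\ref{euler} therefore reads
$$s_p=b^{p,n-p-1}-b^{p,n-p}.$$
This shows again that $s_p$ does not depend on the smoothing. It also explains directly why $s_p$ can be computed on $\hX$, a question raised in \cite[Remark 4.7(i)]{FL}. For $p\le n-2$, the formula can be extracted from \cite{FL} by combining Proposition 2.11(ii) there with the recursion that ends the proof of Theorem 4.5. (Summing that recursion produces no alternating signs. Those in the statement of Theorem 4.5 appear to be a misprint, which does not affect its use in \cite{FL}.)
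\end{remark}

\section{Proof of the main theorem}\label{section4}

\subsection{The two criteria}
We first note that $X$ is smooth if $\mu=s_0+\cdots+s_n$ is zero. This is well known, and it also follows from the above. Since $(R\pi_*I^\bullet)_x$ is acyclic, Theorem~\ref{formula} for $k=n$ says that $\mu=\dim\Omega^n_{X,x}/d\Omega^{n-1}_{X,x}$. If $\mu=0$, then $d\Omega^n_{X,x}=0$. As $d\Omega^n_{X,x}$ generates $\Omega^{n+1}_{X,x}$, this module is zero, and so $X$ has embedding dimension $n$.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $k\le n$. By \eqref{devissage}, the complexes $B_0,\dots,B_k$ are all acyclic if and only if $B_{\le0},\dots,B_{\le k}$ are all acyclic. By Theorem~\ref{formula}, this holds if and only if $s_0+\cdots+s_k=0$. For $k>n$, the case $k=n$ shows that each side of (i) is equivalent to the smoothness of $X$.

\smallskip
\noindent(ii) Assume first that $k<n$. In what follows, $p$ ranges over $0,\dots,k$.

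Suppose that $X$ is $k$-rational, so that the $C_p$ are acyclic. By \eqref{seqL},
\begin{equation}\label{shift}
H^q(B_p)\cong\Gr^p_F\tH^{p+q-1}(L)\qquad\text{for all } q .
\end{equation}
The right side vanishes for $p+q=n-1$. Hence $H^{n-1}(B_{\le k})=0$ by \eqref{devissage}, and $s_0=\cdots=s_k=0$ by Theorem~\ref{formula}. By (i), the $B_p$ are acyclic, and now \eqref{shift} gives $\Gr^p_FH^{n-1}(L)=0$. Applying the exact functor $\Gr^p_F$ to \eqref{pair}, we find $s_{n-p}\le s_p=0$.

Conversely, suppose that $s_j=0$ for all $j\ge n-k$. If $p+q\le n$, then $h^{p,q}\le s_{n-p}=0$ by \eqref{weights}. If $p+q>n$, then $q>n-k$, and $h^{p,q}=h^{q,p}\le s_q=0$. Thus $s_0=\cdots=s_k=0$, and the $B_p$ are acyclic by (i). Moreover, $\Gr^p_F$ kills both middle terms of \eqref{pair}, hence also $H^{n-1}(L)$ and $H^n(L)$. It kills $H^{2n-1}(L)$ because $p<n$. So $\Gr^p_F\tH^i(L)=0$ for all $i$, and the $C_p$ are acyclic by \eqref{seqL}. Therefore $X$ is $k$-rational.

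Finally, let $k\ge n$, so that the sum in (ii) is $\mu$. If $\mu=0$, then $X$ is smooth, hence $k$-rational. If $X$ is $k$-rational, then it is $(n-1)$-rational. We have just seen that this forces $s_p=s_{n-p}=0$ for all $p\le n-1$, so $\mu=0$.
\end{proof}

\subsection{The relation between the two properties}
To compare the two criteria one uses the inequalities below. The second is due to Steenbrink \cite[p.~1372]{St97} and the first to Friedman and Laza \cite[Theorem 1.11]{FL}. The proof is a condensed form of theirs, with the same ingredients. It is not needed for Theorem~\ref{main}.

\begin{proposition}\label{inequalities}
For every $k\ge0$, $\displaystyle\ \sum_{p=0}^{k-1}s_{n-p}\le\sum_{p=0}^ks_p\le\sum_{p=0}^ks_{n-p}$.
\end{proposition}

\begin{proof}
Let $\cL$ be the link of $(\cX,x)$. Steenbrink's variation sequence \cite[(2.6)(b)]{St83} contains the exact sequence of mixed Hodge structures $H^n(M)\to H^n_c(M)(-1)\to H^{n+1}(\cL)$. By semipurity for $\cX$, the last term has weights greater than $n+1$. Hence
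\begin{equation}\label{weights2}
h^{n+1-p,n+1-q}\le h^{p,q}\qquad\text{for } p+q\le n+1 .
\end{equation}
For any integer $m$, Hodge symmetry gives
$$\sum_{p\le k}(s_{m-p}-s_p)=\sum_{p\le k}\ \sum_q\,(h^{m-q,m-p}-h^{p,q}).$$
The involution $(p,q)\mapsto(m-q,m-p)$ preserves the region $p\le k$, $q\ge m-k$, so the terms in this region add up to zero. The remaining terms have $p+q<m$. They are nonnegative for $m=n$ by \eqref{weights}, and nonpositive for $m=n+1$ by \eqref{weights2}.
\end{proof}

Let $\ell^{p,q}=\dim\Gr^p_FH^{p+q}(L)$, and let $b^{p,q}$ be as in Remark~\ref{compare}. We regard $(-1)$-rational and $(-1)$-Du Bois as empty conditions.

\begin{corollary}[{\cite[Corollary 1.14 and Theorem 1.15]{FL}}]
For $X$ as above, $k$-rational implies $k$-Du Bois, and $k$-Du Bois implies $(k-1)$-rational. Moreover:
\begin{enumerate}
\item[\rm(i)] If $X$ is $k$-Du Bois, then it is $k$-rational exactly when $\ell^{k,n-k-1}=0$.
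\item[\rm(ii)] If $X$ is $(k-1)$-rational, then it is $k$-Du Bois exactly when $b^{k,n-k-1}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two implications follow from Theorem~\ref{main} and Proposition~\ref{inequalities}. In (i) and (ii) we may assume $k\le n$, since otherwise $X$ is smooth. In (i), we have $s_{n-p}=0$ for $p<k$ and $s_k=0$. So \eqref{pair} gives $s_n+\cdots+s_{n-k}=\ell^{k,n-k-1}$. In (ii), $X$ is $(k-1)$-Du Bois, so $B_{\le k}$ is quasi-isomorphic to $B_k[-k]$. Then Theorem~\ref{formula} gives $s_0+\cdots+s_k=b^{k,n-k-1}$. In both cases, Theorem~\ref{main} completes the proof.
\end{proof}

\begin{thebibliography}{MOPW23}

\bibitem[CMSS10]{CMSS} S. Cappell, L. Maxim, J. Sch\"urmann, and J. Shaneson, \emph{Characteristic classes of complex hypersurfaces}, Adv. Math. \textbf{225} (2010), 2616--2647.

\bibitem[CDM24]{CDM} Q. Chen, B. Dirks, and M. Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024), 849--873.

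\bibitem[Dir23]{Dirks} B. Dirks, \emph{Some applications of microlocalization for local complete intersection subvarieties}, arXiv:2310.15277.

\bibitem[DMO25]{DMO} B. Dirks, L. Maxim, and S. Olano, \emph{Hirzebruch--Milnor classes of local complete intersections, minimal exponent, and applications to higher singularities}, arXiv:2502.06537.

\bibitem[Elk78]{Elkik} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[FL24a]{FL-DB} R. Friedman and R. Laza, \emph{Higher Du Bois and higher rational singularities}, with an appendix by M. Saito, Duke Math. J. \textbf{173} (2024), 1839--1881.

\bibitem[FL24b]{FL} R. Friedman and R. Laza, \emph{The higher Du Bois and higher rational properties for isolated singularities}, J. Algebraic Geom. \textbf{33} (2024), 493--520. References are to arXiv:2207.07566.

\bibitem[Gre75]{Greuel} G.-M. Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

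\bibitem[Ham71]{Hamm} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[JKSY22]{JKSY} S.-J. Jung, I.-K. Kim, M. Saito, and Y. Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond. Math. Soc. (3) \textbf{125} (2022), 543--567.

\bibitem[MSS13]{MSS} L. Maxim, M. Saito, and J. Sch\"urmann, \emph{Hirzebruch--Milnor classes of complete intersections}, Adv. Math. \textbf{241} (2013), 220--245.

\bibitem[MOPW23]{MOPW} M. Musta\c{t}\u{a}, S. Olano, M. Popa, and J. Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023), 1411--1436.

\bibitem[MP22]{MP} M. Musta\c{t}\u{a} and M. Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, arXiv:2207.08743.

\bibitem[NS95]{NS} Y. Namikawa and J. H. M. Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

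\bibitem[PS73]{PSz} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[PS08]{PS} C. Peters and J. H. M. Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3), vol.~52, Springer, Berlin, 2008.

\bibitem[Ste83]{St83} J. H. M. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~513--536.

\bibitem[Ste85]{St85} J. H. M. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem[Ste97]{St97} J. H. M. Steenbrink, \emph{Du Bois invariants of isolated complete intersection singularities}, Ann. Inst. Fourier (Grenoble) \textbf{47} (1997), 1367--1377.

\end{thebibliography}
\end{document}
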